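\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ri}{\mathrm i}
\newcommand{\mk}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\begin{document}

\title[Hypercomplex structures on compact Lie groups]
{Hypercomplex structures on compact Lie groups -- a proof by cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dimitrov--Tsanov classification of left invariant
hypercomplex structures $(I,J)$ on compact Lie groups. Integrability of $J$ is a
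cocycle condition on the $(1,0)$ subalgebra of $I$. An eigenvalue argument solves
this condition and shows that, up to a map inside the Cartan subalgebra, $J$ is
given by the bracket with one vector. The equation $J^2=-1$ then forces this
vector to be supported on the stem of the root system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $I$ be a left invariant complex structure on a compact Lie group $\mathbf U$.
Following Dimitrov and Tsanov \cite{DT1}, we say that a left invariant complex
structure $J$ {\bf matches} $I$ if $IJ=-JI$, and that $I$ is {\bf admissible} if
such a $J$ exists. They classified the left invariant hypercomplex structures on
$\mathbf U$ by solving two problems.

{\bf Problem A.} Decide whether a given $I$ is admissible.

{\bf Problem B.} When it is, find every $J$ that matches it.

Both answers are expressed through a set $\Gamma$ of strongly orthogonal roots,
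the stem. The structure $I$ is admissible exactly when $4$ divides
$\dim\mathbf U$ and $\gamma(IH_\delta)=0$ for all $\gamma,\delta\in\Gamma$
(Theorem \ref{thmA}). A matching $J$ is then given by explicit formulas, whose
parameters are one complex number of modulus one for each $\gamma\in\Gamma$ and a
quaternionic structure on a subspace of the Cartan subalgebra (Theorem
\ref{thmB}). These are Theorems 4.27 and 4.32 of \cite{DT1}. The purpose of this
paper is to prove them more simply, with no additional hypothesis.

The structures in question were constructed by Spindel, Sevrin, Troost and Van
Proeyen \cite{SSTV} and by Joyce \cite{Joyce}, who iterate the highest root
decomposition used by Wolf \cite{Wolf}. Bedulli, Gori and Podest\`a \cite{BGP}
showed that there are no others, also on coset spaces, assuming that a naturally
reductive hyper-Hermitian metric exists. No metric is assumed in \cite{DT1} or in
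its sequel on coset spaces \cite{DT2}; see \cite{BM} for a recent account and
applications. The stem is also known as Kostant's cascade \cite{Joseph,Kostant}.

The proof in \cite{DT1} writes $J$ as a matrix with four unknown blocks and
determines the entries by evaluating the Nijenhuis tensor on one type of pair of
basis vectors after another. Existence is proved separately, by a Cayley
transform. We replace both computations by the following three steps, in which
$\mk m^\pm$ are the eigenspaces of $I$.
\begin{enumerate}
\item $J$ is integrable if and only if $J:\mk m^+\to\mk m^-$ is a cocycle
(Proposition \ref{cocycle}).
\item Every cocycle is the sum of a coboundary $X\mapsto[X,A]^-$ and a map inside
the Cartan subalgebra (Proposition \ref{allcocycles}). This disposes of
integrability before the stem plays any role.
\item The equation $J^2E_\gamma=-E_\gamma$, for $\gamma$ running down the stem,
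determines the form of $A$ and gives the condition on $I$ (Lemma \ref{key} and
Proposition \ref{support}).
\end{enumerate}

The first step is known in substance. That integrability of $J$ is a linear
condition once $I$ is integrable goes back to Yano and Ako \cite{YA} and is used
in \cite{BGP}; for the analogous formulation for complex product structures see
Andrada and Salamon \cite{AS}. The second step is an instance of the classical
fact that a Lie algebra acts trivially on its own cohomology, cf.\ \cite{HS}.
Descending from the highest root is common to \cite{SSTV,Joyce,BGP,DT1}. What we
add is the reduction of the unknown operator $J$ to the vector $A$, and the
determination of $A$ from $J^2=-1$ alone. Apart from textbook facts on roots, we
quote only the description of invariant complex structures in Subsection
\ref{cs}, which is also the starting point of \cite{DT1}.

\subsection{Conventions and notations}

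Let $\mk u$ be the Lie algebra of $\mathbf U$, let $\mk g=\mk u^\CC$, and let
$\tau$ be the conjugation of $\mk g$ that fixes $\mk u$. Operators on $\mk u$ are
identified with complex linear operators on $\mk g$ commuting with $\tau$.

Let $\mk h_u\subset\mk u$ be a maximal abelian subalgebra, $\mk h$ its
complexification and $\Delta\subset\mk h^*$ the root system. Roots are real on
$\mk h_\RR=\ri\mk h_u$, and $\tau=-1$ there. We use a Chevalley basis, with root
vectors $E_\alpha$ and coroots $H_\alpha\in\mk h_\RR$ such that
\[
[E_\alpha,E_{-\alpha}]=H_\alpha,\qquad \alpha(H_\alpha)=2,\qquad
\tau E_\alpha=-E_{-\alpha}.
\]
If $\alpha+\beta$ is a root, then
$[E_\alpha,E_\beta]=N_{\alpha,\beta}E_{\alpha+\beta}$ with
$N_{-\alpha,-\beta}=-N_{\alpha,\beta}$. For roots $\alpha\ne\pm\gamma$, the
integers $n$ with $\alpha+n\gamma\in\Delta$ form an interval $[p,q]$, and
$p+q=-\alpha(H_\gamma)$. These roots are the $\gamma$-string through $\alpha$.
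See \cite[Ch.~III]{Helgason}.

For a system of positive roots $\Delta^+$, let $\mk n^\pm$ be the span of the
$E_{\pm\alpha}$, $\alpha\in\Delta^+$, and let $\mk b^+=\mk h\oplus\mk n^+$. We
fix an element $H_0\in\mk h_\RR$ on which the positive roots take distinct
positive values.

\subsection{Complex structures on a compact Lie group}\label{cs}

A {\bf complex structure} on $\mk u$ is an operator $I$ with $I^2=-1$. Let
$\mk m^\pm\subset\mk g$ be its $\pm\ri$ eigenspaces, and write
\[
X^\pm=\tfrac12(X\mp\ri IX)\in\mk m^\pm
\]
for the components of $X\in\mk g$. The corresponding left invariant tensor on
$\mathbf U$ is {\bf integrable} if and only if
\[
N_I(X,Y)=[IX,IY]-[X,Y]-I[IX,Y]-I[X,IY]
\]
vanishes identically, or equivalently $\mk m^+$ is a subalgebra.

We call $I$ a {\bf $\mk b^+$ complex structure} if $I\mk h=\mk h$ and
$I=\pm\ri$ on $\mk n^\pm$. Then $\mk m^\pm=\mk h^\pm\oplus\mk n^\pm$, where
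$\mk h^\pm=\mk h\cap\mk m^\pm$, and
\begin{equation}\label{brackets}
[\mk h,\mk m^+]\subset\mk n^+,\qquad [\mk m^+,\mk m^+]\subset\mk n^+.
\end{equation}
So $I$ is integrable, whatever its restriction to $\mk h_u$ \cite{Samelson}.
Conversely, every integrable complex structure on $\mk u$ is a $\mk b^+$ complex
structure for some choice of $\mk h_u$ and $\Delta^+$ \cite{Pittie,Snow}.

From now on {\bf $I$ is a $\mk b^+$ complex structure}. Since $I$ preserves
$\mk h_\RR$, for $H\in\mk h_\RR$ and $\alpha\in\Delta$ we have
\begin{equation}\label{reim}
\tau(H^\pm)=-H^\mp,\qquad
2\operatorname{Re}\alpha(H^\pm)=\alpha(H),\qquad
2\operatorname{Im}\alpha(H^\pm)=\mp\alpha(IH).
\end{equation}

\subsection{Left invariant almost hypercomplex structures}

An operator $J$ on $\mk u$ anticommutes with $I$ if and only if
$J\mk m^\pm\subset\mk m^\mp$. Every linear map $\mk m^+\to\mk m^-$ extends
uniquely to such an operator, by the rule $J=\tau J\tau$. The extension is a
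complex structure as soon as $J^2=-1$ holds on $\mk m^+$.

\begin{df}
A linear map $c:\mk m^+\to\mk m^-$ is a {\bf cocycle} if
\begin{equation}\label{coc}
c[X,Y]=[X,cY]^-+[cX,Y]^-,\qquad X,Y\in\mk m^+.
\end{equation}
\end{df}

These are the $1$-cocycles of $\mk m^+$ with values in
$\mk g/\mk m^+\cong\mk m^-$.

\begin{prop}\label{cocycle}
A complex structure $J$ anticommuting with $I$ is integrable if and only if
$J|_{\mk m^+}$ is a cocycle.
\end{prop}

\begin{proof}
For $X,Y\in\mk m^+$ we have $[JX,JY]\in\mk m^-$, and therefore
\[
N_J(X,Y)^+=J\bigl(J[X,Y]-[X,JY]^--[JX,Y]^-\bigr).
\]
Thus $J|_{\mk m^+}$ is a cocycle if and only if $N_J^+=0$ on
$\mk m^+\times\mk m^+$. Suppose this holds. Applying $\tau$, we get $N_J^-=0$ on
$\mk m^-\times\mk m^-$. The definition of $N_J$ gives
\[
N_J(JX,Y)=N_J(X,JY)=-JN_J(X,Y).
\]
Hence $N_J(X,Y)^-=-N_J(JX,JY)^-=0$ for $X,Y\in\mk m^+$. So $N_J$ vanishes on
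$\mk m^+\times\mk m^+$, and by the same identities it vanishes everywhere,
because $\mk g=\mk m^+\oplus J\mk m^+$.
\end{proof}

There are two evident kinds of cocycles. For $A\in\mk n^-$, the map
$X\mapsto[X,A]^-$ satisfies \eqref{coc} by the Jacobi identity, since
$[X,V]^-=[X,V^-]^-$ for $X\in\mk m^+$, $V\in\mk g$. For a linear map
$B:\mk m^+\to\mk h^-$ with $B(\mk n^+)=0$, all three terms of \eqref{coc} vanish
by \eqref{brackets}. For such $A$ and $B$ we obtain the cocycle
\[
c_{A,B}(X)=[X,A]^-+BX.
\]
If $A=\sum_{\alpha\in\Delta^+}a_\alpha E_{-\alpha}$, then
\begin{equation}\label{onh}
c_{A,B}(H)=BH-\sum_{\alpha\in\Delta^+}a_\alpha\,\alpha(H)E_{-\alpha},
\qquad H\in\mk h^+.
\end{equation}

\section{Stems}

The facts in this section are known \cite{Joseph,Kostant,DT1}. We prove the few
that we need.

\begin{df}[\cite{DT1}]
For $\gamma\in\Delta^+$ put
$\Phi^+_\gamma=\{\alpha\in\Delta^+\mid\gamma-\alpha\in\Delta^+\}$. A set
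$\Gamma\subset\Delta^+$ is a {\bf stem} if $\Delta^+$ is the disjoint union of
$\Gamma$ and the sets $\Phi_\gamma^+$, $\gamma\in\Gamma$.
\end{df}

Put $\Delta_1=\Delta$. As long as $\Delta_k\neq\emptyset$, let $\gamma_k$ be the
root in $\Delta_k$ with the largest value on $H_0$, and put
\[
H_k=H_{\gamma_k},\qquad \Phi_k^+=\Phi_{\gamma_k}^+,\qquad
\Delta_{k+1}=\{\alpha\in\Delta_k\mid\alpha(H_k)=0\}.
\]
The process ends with $\Delta_{d+1}=\emptyset$. The roots
$\gamma_1,\dots,\gamma_d$ are mutually orthogonal, so
$\gamma_j(H_k)=2\delta_{jk}$. We write $\Delta_k^+=\Delta_k\cap\Delta^+$.

\begin{lemma}\label{roots}
Let $1\le k\le d$.

a) If $\alpha\in\Delta_{k+1}$, then $[E_\alpha,E_{\pm\gamma_k}]=0$.

b) $\Delta_k^+$ is the disjoint union of $\{\gamma_k\}$, $\Phi_k^+$ and
$\Delta_{k+1}^+$. If $\alpha\in\Phi_k^+$, then $\alpha(H_k)=1$ and
$[E_\alpha,E_{\gamma_k}]=0$.

c) If $\alpha\in\Phi_k^+$, $j\ne k$, and $\alpha\pm\gamma_j$ is a root, then this
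root lies in $\Phi_k^+$.
\end{lemma}

\begin{proof}
A root that is a linear combination of elements of $\Delta_k$ lies in
$\Delta_k$, so its value on $H_0$ is at most $\gamma_k(H_0)$ in absolute value.
Let $\alpha\in\Delta_k^+\setminus\{\gamma_k\}$. Since
$0<\alpha(H_0)<\gamma_k(H_0)$, neither $\alpha+\gamma_k$ nor $\alpha-2\gamma_k$
is a root. So the $\gamma_k$-string through $\alpha$ is either $\{\alpha\}$, with
$\alpha(H_k)=0$ and $\alpha\notin\Phi_k^+$, or $\{\alpha-\gamma_k,\alpha\}$, with
$\alpha(H_k)=1$ and $\alpha\in\Phi_k^+$. This proves a), as
$\Delta_{k+1}=-\Delta_{k+1}$. It also shows that the roots of $\Delta_k^+$ are
nonnegative on $H_k$.

For b) it remains to see that $\Phi_k^+\subset\Delta_k$. If
$\gamma_k=\alpha+\beta$ with $\alpha,\beta\in\Delta_j^+$ and $j<k$, then the
nonnegative numbers $\alpha(H_j)$, $\beta(H_j)$ have sum zero, whence
$\alpha,\beta\in\Delta_{j+1}^+$. Starting with $j=1$, we reach
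$\alpha\in\Delta_k^+$.

In c), part a) excludes $j<k$. For $j>k$ the root $\alpha\pm\gamma_j$ lies in
$\Delta_k$ and has value $1$ on $H_k$. It is therefore positive, and it lies in
$\Phi_k^+$ by b).
\end{proof}

\begin{theorem}\label{stem}
The set $\Gamma=\{\gamma_1,\dots,\gamma_d\}$ is the unique stem of $\Delta^+$.
\end{theorem}

\begin{proof}
It is a stem by Lemma \ref{roots} b). Let $\Gamma'$ be a stem containing
$\gamma_1,\dots,\gamma_{k-1}$. By disjointness, its other elements $\delta$ lie
in $\Delta_k^+$. If $k\le d$, then $\gamma_k\notin\Phi_\delta^+$ for these
$\delta$, because $\delta(H_0)\le\gamma_k(H_0)$. Also $\gamma_k\notin\Phi_j^+$
for $j<k$. Hence $\gamma_k\in\Gamma'$. By induction we reach $k=d+1$, where
$\Delta_k^+$ is empty, so $\Gamma'=\Gamma$.
\end{proof}

Let $\mc V_k^\pm$ be the span of the $E_{\pm\alpha}$, $\alpha\in\Phi_k^+$. The
involution $\alpha\mapsto\gamma_k-\alpha$ of $\Phi_k^+$ has no fixed point, since
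$\Delta$ is reduced. Hence
\begin{equation}\label{mod4}
\dim\mk u=\rank\mk u+2d+2\sum_k|\Phi_k^+|\equiv\rank\mk u-2d\pmod 4.
\end{equation}

\section{Existence of a hypercomplex structure}

In this section we assume that
\begin{equation}\label{cond}
\gamma_j(IH_k)=0,\qquad j,k=1,\dots,d.
\end{equation}
Let $\mk j^\pm\subset\mk h^\pm$ be the common kernel of the stem roots, and put
$\mk j=\mk j^+\oplus\mk j^-$ and $\mk j_u=\mk j\cap\mk u$. The space $\mk j$ is
stable under $I$ and $\tau$. By \eqref{reim} and \eqref{cond} we have
$\gamma_j(H_k^\pm)=\delta_{jk}$. It follows that
\begin{equation}\label{split}
\mk m^+=\mk j^+\oplus\bigoplus_{k=1}^d
\bigl(\CC H_k^+\oplus\CC E_{\gamma_k}\oplus\mc V_k^+\bigr),
\qquad \dim\mk j_u=\rank\mk u-2d.
\end{equation}

\begin{prop}\label{exist}
Assume \eqref{cond}. Let $a_1,\dots,a_d$ be complex numbers of modulus one, and
let $J_0$ be a complex structure on $\mk j_u$ anticommuting with $I$. Then the
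formulas
\begin{equation}\label{J}
\begin{gathered}
JE_{\gamma_k}=a_kH_k^-,\qquad JH_k^+=-a_kE_{-\gamma_k},\\
JV=a_k[V,E_{-\gamma_k}]\quad(V\in\mc V_k^+),\qquad
JH=J_0H\quad(H\in\mk j^+)
\end{gathered}
\end{equation}
define a complex structure $J$ matching $I$. Its restriction to $\mk m^+$ is
$c_{A,B}$, where $A=\sum_ka_kE_{-\gamma_k}$, and $B$ equals $J_0$ on $\mk j^+$
and vanishes on $\mk n^+$ and on each $H_k^+$.
\end{prop}

\begin{proof}
The cocycle $c_{A,B}$ takes the values \eqref{J}: on $\mk h^+$ by \eqref{onh}, on
$E_{\gamma_k}$ by Lemma \ref{roots} a), and on $\mc V_k^+$ by Lemma
\ref{roots} c). By Proposition \ref{cocycle}, we only have to check that $J^2=-1$
on $\mk m^+$. On $\mk j^+$ this is the assumption on $J_0$. Applying $\tau$ to
\eqref{J} gives
\[
JH_k^-=-\ol{a_k}E_{\gamma_k},\qquad JE_{-\gamma_k}=\ol{a_k}H_k^+,\qquad
JV=-\ol{a_k}[V,E_{\gamma_k}]\quad(V\in\mc V_k^-).
\]
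So $J^2=-1$ on $E_{\gamma_k}$ and $H_k^+$. For $V\in\mc V_k^+$, the Jacobi
identity and Lemma \ref{roots} b) give
\[
J^2V=-[[V,E_{-\gamma_k}],E_{\gamma_k}]=[V,H_k]=-V.\qedhere
\]
\end{proof}

\section{The hypercomplex structures}

We now drop the assumption \eqref{cond} and show that every $J$ matching $I$ is
one of those just constructed.

\subsection{The cocycles}

\begin{prop}\label{allcocycles}
Every cocycle $c:\mk m^+\to\mk m^-$ has the form $c_{A,B}$, with $A\in\mk n^-$
and $B:\mk m^+\to\mk h^-$ vanishing on $\mk n^+$.
\end{prop}

\begin{proof}
Let $T=H_0^+\in\mk h^+$. The operator $\ad T$ is diagonalizable and vanishes on
$\mk h$. By \eqref{reim}, its eigenvalues have positive real part on $\mk n^+$
and negative real part on $\mk n^-$. In particular, we can choose $A\in\mk n^-$
so that $[T,A]$ is the $\mk n^-$ component of $cT$. Then $B=c-c_{A,0}$ is a
cocycle with $BT\in\mk h^-$. By \eqref{brackets}, equation \eqref{coc} for $B$
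with $X=T$ reads
\[
B[T,Y]=[T,BY],\qquad Y\in\mk m^+.
\]
So $B$ commutes with $\ad T$. The only eigenvalue that $\ad T$ can have on both
$\mk m^+$ and $\mk m^-$ is $0$. Hence $B(\mk n^+)=0$ and
$B(\mk h^+)\subset\mk h^-$.
\end{proof}

\subsection{The coefficients of \texorpdfstring{$A$}{A}}

Let $J$ match $I$. By Propositions \ref{cocycle} and \ref{allcocycles} we may
write
\[
J|_{\mk m^+}=c_{A,B},\qquad A=\sum_{\alpha\in\Delta^+}a_\alpha E_{-\alpha},
\qquad \Sigma=\{\alpha\in\Delta^+\mid a_\alpha\ne0\}.
\]

\begin{lemma}\label{key}
Suppose that $\gamma\in\Delta^+$ and $JE_\gamma=a_\gamma H_\gamma^-$. Then
$|a_\gamma|=1$, $\gamma(IH_\gamma)=0$, $BH_\gamma^+=0$, and
\[
\alpha(H_\gamma)=\alpha(IH_\gamma)=0\quad\text{for all }
\alpha\in\Sigma\setminus\{\gamma\}.
\]
\end{lemma}

\begin{proof}
Apply $\tau J$ to the hypothesis. By \eqref{reim} and \eqref{onh},
\[
E_{-\gamma}=-\ol{a_\gamma}\,JH_\gamma^+
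=\ol{a_\gamma}\sum_{\alpha\in\Sigma}a_\alpha\,\alpha(H_\gamma^+)E_{-\alpha}
-\ol{a_\gamma}\,BH_\gamma^+.
\]
Comparing components, we find $|a_\gamma|^2\gamma(H_\gamma^+)=1$, then
$BH_\gamma^+=0$, and $\alpha(H_\gamma^+)=0$ for
$\alpha\in\Sigma\setminus\{\gamma\}$. Now take real and imaginary parts, using
\eqref{reim}.
\end{proof}

\begin{prop}\label{support}
We have $\Sigma=\Gamma$. Moreover, $|a_{\gamma_k}|=1$ and $BH_k^+=0$ for all $k$,
and $I$ satisfies \eqref{cond}.
\end{prop}

\begin{proof}
We show by induction that
\begin{equation}\label{ind}
\Sigma\subset\{\gamma_1,\dots,\gamma_{k-1}\}\cup\Delta_k^+,
\qquad k=1,\dots,d+1.
\end{equation}
This is trivial for $k=1$. Assume it for some $k\le d$, and let
$\alpha\in\Sigma\setminus\{\gamma_k\}$. If $\alpha=\gamma_j$ with $j<k$, then
$[E_{\gamma_k},E_{-\alpha}]=0$ by Lemma \ref{roots} a). Otherwise
$\alpha(H_0)<\gamma_k(H_0)$, so $[E_{\gamma_k},E_{-\alpha}]\in\mk n^+$. Therefore
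\[
JE_{\gamma_k}=[E_{\gamma_k},A]^-=a_{\gamma_k}H_k^-.
\]
By Lemma \ref{key}, $\gamma_k$ lies in $\Sigma$ and all other elements of
$\Sigma$ vanish on $H_k$. This gives \eqref{ind} for $k+1$. Since
$\Delta_{d+1}=\emptyset$, we conclude that $\Sigma=\Gamma$. We have also seen
that Lemma \ref{key} applies to every $\gamma_k$, which gives the remaining
assertions.
\end{proof}

\subsection{The classification}

\begin{theorem}[Solution of Problem A]\label{thmA}
Let $I$ be a $\mk b^+$ complex structure on a compact Lie algebra $\mk u$, and
let $\Gamma$ be the stem of $\Delta^+$. Then $I$ is admissible if and only if $4$
divides $\dim\mk u$ and $\gamma(IH_\delta)=0$ for all $\gamma,\delta\in\Gamma$.
\end{theorem}

\begin{proof}
If $J$ matches $I$, then $\mk u$ is a quaternionic vector space, and \eqref{cond}
holds by Proposition \ref{support}. Conversely, under the two conditions $4$
divides $\dim\mk j_u$, by \eqref{mod4} and \eqref{split}. So $\mk j_u$ has a
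complex structure anticommuting with $I$, and Proposition \ref{exist} applies.
\end{proof}

To state the normal form as in \cite{DT1}, put $W_\gamma=\frac\ri2H_\gamma$ and
$Q_\gamma=W_\gamma+\ri IW_\gamma=\ri H_\gamma^-$.

\begin{theorem}[Solution of Problem B]\label{thmB}
Let $I$ be an admissible $\mk b^+$ complex structure on $\mk u$.

a) The formulas \eqref{J} give a bijection between the complex structures $J$
matching $I$ and the data $(a_1,\dots,a_d;J_0)$, where $|a_k|=1$ and $J_0$ is a
complex structure on $\mk j_u$ anticommuting with $I$.

b) Let $S_1,\dots,S_p$ be a basis of $\mk j^+$, so that $\rank\mk u=2d+2p$ with
$p$ even, and let $T_q=\tau S_q$. After conjugation by an automorphism
$\exp\ad H$, $H\in\mk h_u$, which preserves $I$, every matching $J$ is given by
\[
JE_\gamma=Q_\gamma,\qquad
JE_\alpha=\ri N_{\gamma,-\alpha}E_{\alpha-\gamma},\qquad
JS_q=\sum_{t=1}^pb_{tq}T_t,
\]
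for $\gamma\in\Gamma$, $\alpha\in\Phi_\gamma^+$ and $1\le q\le p$. Here
$\mathbf b=(b_{tq})$ is a complex matrix with $\ol{\mathbf b}\mathbf b=-1$, and
every such matrix occurs.
\end{theorem}

\begin{proof}
a) By Proposition \ref{exist}, each set of data gives a matching $J$, and the
data can be read off from \eqref{J}. Conversely, let $J$ match $I$. By
Proposition \ref{support}, $J|_{\mk m^+}=c_{A,B}$ with
$A=\sum_ka_kE_{-\gamma_k}$, $|a_k|=1$ and $BH_k^+=0$. By \eqref{onh}, an element
$H\in\mk h^+$ satisfies $JH\in\mk h$ exactly when $H\in\mk j^+$, and then
$JH=BH$. Together with the conjugate statement for $\mk h^-$, this gives
\[
\mk j=\{H\in\mk h\mid JH\in\mk h\}.
\]
This space is $J$-stable because $J^2=-1$. So $J$ is the structure of Proposition
\ref{exist} with $J_0=J|_{\mk j_u}$.

b) For $H\in\mk h_u$, the automorphism $g=\exp\ad H$ fixes $\mk h$ pointwise and
commutes with $I$. Passing from $J$ to $gJg^{-1}$ keeps $J_0$ and replaces $a_k$
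by $e^{-\gamma_k(H)}a_k$. The $\gamma_k$ are linearly independent, so we can
arrange that $a_k=\ri$ for all $k$. The first two formulas now follow from
\eqref{J} and $N_{\alpha,-\gamma}=N_{\gamma,-\alpha}$. Finally, if $\mathbf b$ is
the matrix of $J_0:\mk j^+\to\mk j^-$, then $\ol{\mathbf b}\mathbf b$ is the
matrix of $J_0^2$ on $\mk j^+$.
\end{proof}

In b) one may equally keep $J$ and replace the Chevalley basis $E_\alpha$ by
$g^{-1}E_\alpha$. If $\rank\mk u=2d$, then $\mk j=0$, and the matching structure
is unique up to this conjugation.

\subsection{Consequences}

We finish by recovering the existence criteria of \cite{DT1} and the description
of $J$ by a Cayley transform.

\begin{coro}\label{rank}
The group $\mathbf U$ has a left invariant hypercomplex structure if and only if
$\rank\mk u-2d$ is a nonnegative multiple of $4$. For semisimple $\mk u$, this
happens if and only if every simple ideal is of the form $\mk{su}(2n+1)$.
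\end{coro}

\begin{proof}
Necessity follows from Theorem \ref{thmA}, \eqref{mod4} and \eqref{split}.
Conversely, the common kernel of the stem roots in $\mk h_u$ is a complement to
the span of the $\ri H_k$, of dimension $\rank\mk u-d\ge d$. Let $I$ send the
$\ri H_k$ to independent vectors of this kernel, and extend it to a $\mk b^+$
complex structure. It is admissible by \eqref{mod4} and Theorem \ref{thmA}.

Let $\mk u$ be semisimple, and let $w$ be the product of the reflections in
$\gamma_1,\dots,\gamma_d$. By Lemma \ref{roots} b), a root $\alpha$ is positive
exactly when the first nonzero number among $\alpha(H_1),\dots,\alpha(H_d)$ is
positive. As $w$ changes all these signs, $-w$ is an involution of the Dynkin
diagram, and it preserves each component. Its fixed space is the span of
$\Gamma$, so it has $d$ orbits on the simple roots. Hence $\rank\mk u\le2d$, with
equality exactly when $-w$ fixes no simple root. Among connected diagrams only
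$A_{2n}$ has an involution without fixed vertices. Conversely, the stem of
$A_{2n}$ is $\{e_k-e_{2n+2-k}\mid1\le k\le n\}$, so equality holds there.
\end{proof}

Given $J$ as in \eqref{J}, put $\rho_k=\ri\,\ol{a_k}$, $W_k=W_{\gamma_k}$,
$Z_k=IW_k$, and
\[
X_k=\tfrac12(\rho_kE_{\gamma_k}-\ol{\rho_k}E_{-\gamma_k}),\qquad
Y_k=\tfrac\ri2(\rho_kE_{\gamma_k}+\ol{\rho_k}E_{-\gamma_k}).
\]

\begin{coro}
Every left invariant hypercomplex structure on $\mathbf U$ is given by Joyce's
formulas
\begin{gather*}
IX_k=Y_k,\qquad IW_k=Z_k,\qquad JX_k=W_k,\qquad JZ_k=Y_k,\\
I=2\ad W_k,\qquad J=-2\ad Y_k\qquad\text{on }\mc V_k^+\oplus\mc V_k^-,
\end{gather*}
together with a quaternionic structure on $\mk j_u$. On the span of all the
$W_k,X_k,Y_k,Z_k$ and $\mc V_k^\pm$ we have $J=\mathbf cI\mathbf c^{-1}$, where
$\mathbf c=\exp\bigl(\frac\pi2\ad\sum_kX_k\bigr)$.
\end{coro}

\begin{proof}
The formulas restate \eqref{J}, in view of Lemma \ref{roots} b). By Lemma
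\ref{roots} and \eqref{cond}, $\mathbf c$ preserves $\mc V_k^+\oplus\mc V_k^-$
and fixes $X_k$ and $Z_k$. Since $[X_k,W_k]=-Y_k$ and $[X_k,Y_k]=W_k$, we have
$\mathbf cW_k=-Y_k$ and $\mathbf cY_k=W_k$. So conjugation by $\mathbf c$ turns
the formulas for $I$ into those for $J$.
\end{proof}

\end{document}
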